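\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\Af{{\mathbb A}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\cY{{\mathcal Y}}
\def\Pic{{\rm Pic}}
\def\Sym{{\rm Sym}}
\def\Gr{{\rm Gr}}
\def\Nm{{\rm Nm}}
\def\Sing{{\rm Sing}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}
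\title{Fano Surfaces of Normal Cubic Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every singular cubic threefold whose lines form a surface we determine the Picard variety of that surface, in any characteristic. We embed the surface in a moduli space of stable sheaves on it, and deduce that it is the flat limit of the Clemens-Griffiths images in every smoothing.
\end{abstract}
\maketitle

\section{Introduction}
Clemens and Griffiths \cite{CG} showed that the intermediate Jacobian of a smooth complex cubic threefold $X$ is the Picard variety of its Fano surface $S$ of lines. Van der Geer and Kouvidakis \cite{GK} studied $\Pic^0(S)$ in any characteristic when $X$ has a single node. They proved that it is the $\GG_m$-extension of the Jacobian of a genus $4$ curve given by the difference of the two trigonal pencils, and noted that a mild cusp gives a $\GG_a$-extension. For one node they also showed that $S$ is the flat limit of the Clemens-Griffiths images of nearby Fano surfaces; see also H\"oring \cite{Ho}. Over the complex numbers, further degenerations of the intermediate Jacobian have been studied, mainly through Prym varieties \cite{CML,CGHL,LSV,MV}. Closest to our subject is the work of Bottini \cite{Bo} on the hyperplane sections of a general complex cubic fourfold, whose Fano surfaces are integral. He identifies the closure of the relative Picard variety with the compactification of \cite{LSV} and proves that its points are Cohen-Macaulay sheaves.

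In this note the only assumption is that $S$ has dimension $2$. This holds exactly when $X$ is normal and not a cone over a plane curve. So $X$ may be singular along a curve, and $S$ may be reducible or non-reduced.

We first determine the Picard variety. If $x$ is any double point of $X$ and $C\subset S$ is the curve of lines through $x$, there is an exact sequence
$$
0\to T\to \Pic^0(S)\to \Pic^0(C)\to 0,
$$
with $T=\GG_m$ if $x$ is a node and $T=\GG_a$ otherwise. We describe the extension by means of the lines on the tangent cone (Theorem \ref{main}). If $X$ is a cone then $\Pic^0(S)=\GG_a^5$, except that in characteristic $2$ a Witt group appears under an explicit condition (Theorem \ref{cone}). We then extend the line bundles of the incidence divisors to a flat family of Cohen-Macaulay sheaves on all Fano surfaces, and prove that these sheaves are stable. The resulting Clemens-Griffiths map is a closed immersion over the whole parameter space (Theorem \ref{embed}), and its image is the flat limit in every smoothing (Corollary \ref{limit}).

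The glueing construction of \cite{GK} is our starting point. We perform it in the universal family and reach the bad fibres by Grothendieck's parafactoriality theorem. The use of Cohen-Macaulay extensions of line bundles follows Arinkin \cite{Ari} and \cite{Bo}. Stability is proved by pushing a hyperplane section of $S$ down to a plane section of $X$.

Throughout, $k$ is an algebraically closed field of any characteristic, and parameter spaces are taken over $\ZZ$. A node is a double point whose projectivized tangent cone is a smooth quadric.

\section{The Normal Cubic Threefold}
Let $V$ be free of rank $5$, let $\Gr=\Gr(2,V)$, and let $U\subset V$ be the tautological bundle. We use one letter for a linear subspace of $\PP^4$ and for the corresponding subspace of $V$. A cubic form $F$ defines a hypersurface $X$ and a section of $\Sym^3U^*$, whose zero scheme is the Fano scheme $S$. It is non-empty and all its components have dimension at least $2$.

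\begin{proposition}\label{range}
We have $\dim S=2$ if and only if $X$ is normal and not a cone over a plane curve.
\end{proposition}
\begin{proof}
A cone over a plane curve contains infinitely many planes, and so does a cubic that is not integral. If $X$ is integral and not normal, a general plane section has exactly one singular point. Then $X$ is singular along a plane, and the hyperplanes through this plane cut out infinitely many residual planes. In all these cases $\dim S\geq 3$.

Suppose that $X$ is normal and that $S$ has a component of dimension at least $3$. Its lines cannot lie in a surface, so every point of $X$ lies on a one-parameter family of them. Hence every hyperplane section is covered by lines. A general section is a normal cubic surface. The lines in its smooth locus are $(-1)$-curves and do not move, so infinitely many lines pass through one singular point and the surface is a cone. A general hyperplane is neither tangent to $X$ at a smooth point nor contained in the tangent cone at a double point. The vertex is therefore a triple point of $X$. The triple points form a linear space, and since this space meets a general hyperplane it contains a line.
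\end{proof}

From now on all cubics satisfy $\dim S=2$. They form an open subscheme $B$ of the affine space of cubic forms over $\ZZ$. The universal Fano scheme $\cS\subset \Gr\times B$ is open in a vector bundle over $\Gr$, so it is irreducible and smooth over $\ZZ$. The map $\cS\to B$ is projective and flat, with local complete intersection fibres. We have $\omega_S=O(1)$, the Pl\"ucker bundle.

\section{The Cohomology of the Fano Surface}
As in Altman and Kleiman \cite{AK}, the cohomology of $O_S$ comes from the Koszul complex. We give the calculation because we need it equivariantly and over $\ZZ$. For the moment let $V$ have any rank $n\geq 3$. On the variety of flags $U_1\subset U\subset V$ of ranks $1$ and $2$ put
$$
[i,j]=U_1^{\otimes i}\otimes (U/U_1)^{\otimes j},\qquad i,j\geq 0.
$$

\begin{lemma}\label{bott}
The bundle $[i,j]$ is acyclic in each of the following cases:
\begin{enumerate}
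\item $1\leq j\leq n-2$;
\item $j=0$ and $1\leq i\leq n-1$;
\item $i\geq 2$, $j\geq n-1$ and $i+j\leq 2n-1$.
\end{enumerate}
The bundles $[1,n-1]$ and $[1,n]$ have cohomology only in degree $n-2$, equal to $\det V$ and $V\otimes\det V$ respectively.
\end{lemma}
\begin{proof}
Project to $\PP^{n-1}$. The first two cases are clear. For $j\geq n-1$ the only direct image is $D^{j-n+1}(V/U_1)\otimes U_1^{i-1}\otimes \det V$ in degree $n-2$, where $D$ denotes divided powers. This gives the last assertion. For (3), note that $D^rV$ is filtered by the bundles $D^{r-e}(V/U_1)\otimes U_1^e$. By induction on $r$, the bundle $D^r(V/U_1)\otimes U_1^m$ is then acyclic for $m\geq 1$ and $m+r\leq n-1$.
\end{proof}

\begin{proposition}\label{coh}
The direct images of $O_{\cS}$ on $B$ are free of ranks $1,5,10$ and commute with base change. Equivariantly for ${\rm GL}(V)$ we have
$$
H^1(S,O_S)=V\otimes \det V,\qquad H^0(S,O(1))=\Lambda^2V^*.
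$$
\end{proposition}
\begin{proof}
Put $K^r=\Lambda^r(\Sym^3U^*)^*$. On the flag variety, $K^1$ is filtered by bundles $[i,3-i]$ with $0\le i\le 3$, $K^2$ by bundles $[i,6-i]$ with $1\leq i\leq 5$, and $K^3$ by bundles $[i,9-i]$ with $3\leq i\leq 6$. All are acyclic except $[1,5]$, which occurs once, as a quotient of $K^2$. Finally $K^4=O(-6)$. So the only non-zero groups are $H^0(K^0)$, $H^3(K^2)=V\otimes\det V$ and $H^6(K^4)$, the last of rank $10$. The Koszul spectral sequence has no room for differentials. Since $K^r(1)$ is Serre dual to $K^{4-r}$, the same calculation gives $H^0(S,O(1))$.
\end{proof}

By Artin's theorem \cite[Theorem 7.3]{Art} the relative Picard functor of $\cS/B$ is therefore an algebraic space, locally of finite type.

\begin{corollary}\label{smooth}
The group $\Pic^0(\cS/B)$ is smooth over $B$ of relative dimension $5$.
\end{corollary}
\begin{proof}
The relative tangent space along the zero section has rank $5$. So \'etale locally near this section $\Pic(\cS/B)$ is closed in an integral scheme, smooth over $B$ of relative dimension $5$. The generic fibre has characteristic $0$ and hence dimension $5$, so the closed immersion is an isomorphism. Thus $\Pic(\cS/B)$ is smooth along the zero section, and the identity components form a smooth open subgroup.
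\end{proof}

\section{The Lines on the Tangent Cone}\label{ext}
Suppose that $x=(1:0:0:0:0)$ is a double point of $X$. Then $F=x_0q+f$, where $q\neq 0$ and $f$ are forms of degrees $2$ and $3$ in $x_1,\dots,x_4$. In the $\PP^3$ of lines through $x$ we put
$$
Q=\{q=0\},\qquad C=\{q=f=0\}=S\cap \PP^3.
$$
As $X$ is integral, $C$ is a complete intersection curve, with $h^0(O_C)=1$ and $h^1(O_C)=4$. It need not be reduced. The forms $F\in B$ of this shape make up an open subscheme $B_0$ of the affine space of pairs $(q,f)$. We write $\cC\subset \cS_0$ for the families over $B_0$. The group $J=\Pic^0(\cC/B_0)$ is a smooth algebraic space of relative dimension $4$. We shall construct an extension of it.

Let $\varpi:\cR\to B_0$ be the scheme of lines $m\subset Q$. It is open in a vector bundle over $\Gr(2,4)$, and is the zero scheme of a regular section of $\Sym^2U^*$ on $\Gr(2,4)\times B_0$. The higher terms of the Koszul complex are filtered by
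$$
[0,2],\ [1,1],\ [2,0];\qquad [1,3],\ [2,2],\ [3,1];\qquad [3,3].
$$
By Lemma \ref{bott} only $[1,3]$ has cohomology, of rank $1$ in degree $2$. Hence
\begin{equation}\label{alg}
R\varpi_*O_{\cR}=\cA
\end{equation}
is a locally free algebra of rank $2$, placed in degree $0$. By Stein factorization, the maximal ideals of a geometric fibre $A$ of $\cA$ correspond to the connected components of the scheme of lines on $Q$. So $A=k\times k$ if $Q$ is smooth and $A=k[\epsilon]$ otherwise. The smooth affine group scheme
$$
T=\cA^\times/\GG_m
$$
over $B_0$ has fibre $\GG_m$ in the first case and $\GG_a$ in the second.

Let $B'$ be smooth over $B_0$ and let $L$ be a line bundle on $\cC_{B'}$ with class in $J(B')$. Outside the locus $f|_m=0$, which has codimension $4$ in the regular scheme $\cR_{B'}$, the schemes $m\cap C$ form a finite flat family of degree $3$. The line bundle $m\mapsto \Nm_{m\cap C}(L)$ therefore extends uniquely to a line bundle $\langle L\rangle$ on $\cR_{B'}$. By uniqueness, this construction commutes with tensor products and with pull back along morphisms between smooth $B_0$-schemes.

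\begin{lemma}\label{triv}
The bundle $\langle L\rangle$ is trivial \'etale locally on $B'$.
\end{lemma}
\begin{proof}
We may take for $L$ a universal bundle on an \'etale chart $B'$ of $J$. Let $J'\subset J$ be the largest open set over which the assertion holds, and let $B''\subset B'$ be the inverse image of the zero section. Both $B'$ and $B''$ are flat over $B_0$. By Tor-independent base change and (\ref{alg}), the derived restriction of $R\varpi_*\langle L\rangle$ to $B''$ is locally isomorphic to $\cA$. So this complex is a vector bundle near $B''$, and the section $1$ extends locally. Since $\varpi$ is proper, the extension trivializes $\langle L\rangle$ near $B''$. Thus $J'$ contains the zero section. As $J$ has connected fibres, the addition map $J'\times_{B_0}J'\to J$ is smooth and surjective. Compatibility with tensor products now gives $J'=J$.
\end{proof}

It follows that $\varpi_*\langle L\rangle$ is an invertible $\cA$-module, whose generators are the trivializations of $\langle L\rangle$. The generators modulo scalars form a $T$-torsor. Automorphisms of $L$ act trivially on this torsor, so it descends to $J$.

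\begin{definition}
We let $\cG$ be this torsor, the space of pairs $(L,\tau)$ with $\tau$ a generator of $\varpi_*\langle L\rangle$ up to a scalar. The tensor product makes it an extension of smooth commutative groups over $B_0$:
$$
0\to T\to \cG\to J\to 0.
$$
\end{definition}

\begin{remark}\label{explicit}
Where $Q$ has at most an isolated singularity, $\varpi$ is flat, and $\tau$ is simply a trivialization of $\langle L\rangle$ on the scheme of lines of $Q$. If $Q$ is smooth, let $D_1,D_2$ be the divisors cut out on $C$ by general lines of the two rulings. Then $\tau$ amounts to an isomorphism $\Nm_{D_2}(L)\cong\Nm_{D_1}(L)$. For smooth $C$ this is the extension with class $\pm(D_1-D_2)$ of \cite[Corollary 6.3]{GK}.
\end{remark}

\section{The Picard Variety of a Singular Fano Surface}

\begin{theorem}\label{main}
There is an isomorphism $\cG\cong\Pic^0(\cS_0/B_0)$ under which the projection to $J$ is restriction to $\cC$. In particular, for any cubic threefold with $\dim S=2$ and any double point $x$ of it there is an exact sequence
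$$
0\to T\to\Pic^0(S)\to\Pic^0(C)\to 0,
$$
where $T=\GG_m$ if $x$ is a node and $T=\GG_a$ otherwise.
\end{theorem}
\begin{proof}
Let $B_1\subset B_0$ be the open set where $Q$ has at most an isolated singularity and $C$ contains no line. Unions of two planes have codimension $3$ among quadrics, and a line lies on $C$ in codimension $3+4-4=3$. So $B_0-B_1$ has codimension at least $3$. The set $\Sigma$ of points of $\cC$ at which $Q$ is singular has codimension $3$ in $\cC$. We put $\cS_1=\cS_0|_{B_1}-\Sigma$.

The schemes $\cC$, $\cS_0-\cC$ and $H={\rm Hilb}^2(\cC_{B_1}/B_1)$ are open in vector bundles over $\PP^3$, $\Gr-\PP^3$ and ${\rm Hilb}^2(\PP^3)$. Hence they are regular and irreducible. The scheme $\cS_0$ is a local complete intersection in which $\cS_0-\cC$ is dense, so it is integral.

\smallskip
\emph{Step 1: $\cS_1$ is obtained by glueing.}
A point $\zeta$ of $H$ spans a line $m$, on which it is defined by a quadratic form $g$. Write $q|_m=\alpha g$ and $f|_m=\lambda g$, with $\alpha$ a scalar and $\lambda$ linear. They are not both zero. On the plane spanned by $x$ and $m$ we have $F=(\alpha x_0+\lambda)g$, and the line $\alpha x_0+\lambda=0$ defines a proper morphism
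$$
\nu:H\to\cS_0|_{B_1}.
$$
It is an isomorphism outside $\cC$: the inverse sends a line with projection $m\subset\PP^3$ to $m\cap Q$. Over $\cC$ lies the divisor $\cD=\{\alpha=0\}$. It parametrizes the lines $m\subset Q$ with a decomposition $m\cap C=\zeta+p$, and $\nu$ sends such a point to $p$. Thus $\cD$ is finite and flat of degree $3$ over $\cR_{B_1}$. Moreover $\nu$ is finite over $\cS_1$, as at most two lines of an irreducible quadric pass through a smooth point.

We claim that on $\cS_1$
\begin{equation}\label{square}
O_{\cS_1}=\nu_*O_H\times_{\nu_*O_{\cD}}O_{\cC}.
\end{equation}
Since $\cD\to\cC$ is dominant, the right side is a subring of $\nu_*O_H$, hence a finite birational extension of the left side. As $\cS_1$ is Cohen-Macaulay, it suffices to check equality in codimension $1$, that is, at the generic point of $\cC$. There we have a general one-nodal cubic in characteristic $0$. Its Fano surface has $C$ as an ordinary double curve and $\Sym^2C$ as normalization \cite[Theorem 7.8]{CG}, which is what (\ref{square}) says.

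\smallskip
\emph{Step 2: the homomorphism.}
Let $B'$ be smooth over $B_0$, with a bundle $L$ as in Section \ref{ext} and a trivialization $\tau$ of $\langle L\rangle$. On $\cD_{B'}$ we have
$$
\Nm_\zeta(L)\otimes L_p=\Nm_{m\cap C}(L)\overset{\tau}{\cong} O.
$$
So the bundle $\zeta\mapsto\Nm_\zeta(L)^{-1}$ on $H_{B'}$ and the bundle $L$ on $\cC_{B'}$ are identified along $\cD_{B'}$. By (\ref{square}) and Milnor patching \cite[\S 2]{Mi} they glue to a line bundle on $(\cS_1)_{B'}$.

This bundle extends uniquely over the regular scheme $(\cS_0-\cC)_{B'}$. The points still missing lie in $\Sigma_{B'}$, or lie in $\cC_{B'}$ over $B_0-B_1$. In either case their codimension in $(\cS_0)_{B'}$ is at least $4$. Now complete intersection local rings of dimension at least $4$ are parafactorial \cite[XI, Th\'eor\`eme 3.13]{SGA2}. That is, on a local complete intersection, line bundles extend uniquely across closed sets of codimension at least $4$. We obtain a line bundle on all of $(\cS_0)_{B'}$.

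By uniqueness of extensions, this bundle is multiplicative in $(L,\tau)$ and compatible with pull back, and its class does not change if $\tau$ is multiplied by a unit on $B'$. Its restriction to the regular scheme $\cC_{B'}$ is $L$, since this is so outside codimension $2$. As $\cG$ and $\cG\times_{B_0}\cG$ are smooth over $B_0$, we have defined a homomorphism
$$
\varphi:\cG\to\Pic^0(\cS_0/B_0)
$$
over $J$. In particular $\ker\varphi\subset T$.

\smallskip
\emph{Step 3: $\varphi$ is an isomorphism.}
Let $B_2\subset B_1$ be the open set where $C$ is reduced and misses $\Sing\, Q$. The singular points of the curves $C$ have codimension $2$ in $\cC$, and $\Sigma$ has codimension $3$. So $B_0-B_2$ has codimension at least $2$.

Let $b$ be a geometric point of $B_2$. The fibre $H_b$ is finite over $S$ and $H$ is regular, so $H_b$ is a local complete intersection surface. Since $C$ is locally planar, the subschemes $\zeta$ meeting $\Sing\, C$ form a set of dimension at most $1$. Hence $H_b$ is reduced. It is connected, since it maps onto $\Sym^2C$ with connected fibres. Therefore $H^0(H_b,O)=k$.

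Let $t$ be a unit of $A$ or of $A\otimes k[\epsilon]$. The bundle $\varphi(t)$ comes with trivializations on $H_b$ and on $C$ whose ratio on $\cD_b$ is $t$. If $\varphi(t)$ is trivial, both trivializations are constant multiples of a global one, and $t$ is constant on $\cD_b$. But $A=H^0(\cR_b,O)$ injects into $H^0(\cD_b,O)$, so $t$ is a scalar. Thus $\varphi_b$ has trivial kernel as a group scheme.

The differential of $\varphi$ along the zero section is a map of vector bundles of rank $5$ on $B_0$. Its determinant is invertible on $B_2$, hence on $B_0$. By Corollary \ref{smooth} the map $\varphi$ is \'etale, and so it is surjective. Its kernel is \'etale over $B_0$, and is separated because it lies in $T$. The complement of the zero section in the kernel is therefore \'etale over $B_0$ with empty generic fibre, so it is empty.
\end{proof}

It remains to treat triple points. Let $a_{lmn}$ denote the coefficient of $x_lx_mx_n$ in $F$, and $W_2$ the group of Witt vectors of length $2$.

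\begin{theorem}\label{cone}
Suppose that $F$ does not involve $x_0$ and that $\dim S=2$. For $\{j,l,m,n\}=\{1,2,3,4\}$ put
\begin{equation}\label{cj}
c_j=a_{jjj}a_{lmn}+a_{jjl}a_{jmn}+a_{jjm}a_{jln}+a_{jjn}a_{jlm}.
\end{equation}
If $k$ has characteristic $2$ and some $c_j$ is non-zero, then $\Pic^0(S)\cong W_2\times\GG_a^3$. In all other cases $\Pic^0(S)\cong\GG_a^5$.
\end{theorem}
\begin{proof}
Scaling $x_0$ gives an action of $\GG_m$ on the smooth group $\Pic^0(S)$. By Proposition \ref{coh} the weights on the Lie algebra are $2,1,1,1,1$, up to a common sign. By rigidity $\GG_m$ acts trivially on the abelian and toric parts, so these vanish. The coordinate ring embeds in its completion at the origin. It is therefore positively graded, and so is a polynomial ring $k[y_1,\dots,y_4,z]$ with $\deg y_i=1$ and $\deg z=2$.

The $y_i$ are primitive, and the coproduct of $z$ is $z\otimes 1+1\otimes z+\sum\gamma_{ij}\,y_i\otimes y_j$ with $\gamma$ symmetric. If the characteristic is not $2$, we remove the last term by adding a quadratic form to $z$. In characteristic $2$ we can reduce it to $y\otimes y$ with $y=\sum\sqrt{\gamma_{ii}}\,y_i$. This gives $\GG_a^5$ or $W_2\times\GG_a^3$, according as the $2$-operation on the Lie algebra vanishes or not.

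This operation is the Frobenius on $H^1(S,O_S)=V\otimes\det V$. Over $B\otimes{\mathbb F}_2$, whose complement in the space of cubics has codimension at least $2$, it is given by an equivariant matrix $(\phi_{ij})$ of polynomials in $F$. For $\{i,j,l,m,n\}=\{0,\dots,4\}$ the diagonal torus forces $\phi_{ij}$ to be a linear combination of the four products in (\ref{cj}).

To find the coefficients we take $F=x_0q+f$. On the $\PP^3$ of lines through $x$ the section $F$ lies in the subbundle $O(2)\oplus O(3)$, and the quotient $[1,5]$ of $K^2$ restricts to $O(-5)$. Comparing Koszul complexes, we see that the restriction to $H^1(C,O_C)=H^3(\PP^3,O(-5))$ is the projection $V\to V/x$, tensored with $\det V$. On the latter group the Frobenius is $u\mapsto qfu^2$. So for $\{i,j,l,m\}=\{1,2,3,4\}$ the entry $\phi_{ij}$ is the coefficient of $x_j^3x_lx_m$ in $qf$. This is (\ref{cj}) with $n=0$, and by symmetry all four coefficients are always $1$. For a cone we get $\phi_{0j}=c_j$, while the other entries vanish by the $\GG_m$-weights.
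\end{proof}

\begin{corollary}
The group $\Pic^0(S)$ is semi-abelian if and only if all singular points of $X$ are nodes. For any double point, its abelian part is the Jacobian of the normalization of $C_{\rm red}$.
\end{corollary}
\begin{proof}
By the two theorems we need only show that $C$ is a nodal curve if $X$ has only nodes. At a singular point of $C$ choose formal coordinates $u,v,q$ on $\PP^3$ and write $f=g(u,v)+qr$. Then $X$ has the equation $(x_0+r)q+g(u,v)=0$, which defines a node exactly when $g$ does.
\end{proof}

\section{The Incidence Sheaves}
For smooth $X$, the lines meeting a given line $\ell_s$ form a divisor $D_s$ on $S$. In general they may fill a component of $S$, for instance if $\ell_s$ lies in a plane of $X$. We shall see that the sheaf $O(-D_s)$ nevertheless has a canonical limit.

Let $\cY=\cS\times_B\cS$, a local complete intersection. Let $\tilde I$ be the scheme of quadruples $(F,\ell,\ell',\Pi)$, where $\Pi$ is a plane containing the lines $\ell$ and $\ell'$, and $F|_\Pi$ is divisible by the product of their equations. Let $I$ be the reduced image of the projection $\rho:\tilde I\to\cY$, and $\cI$ its ideal sheaf. For $s\in S$ we put
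$$
\cL_s=\cI\otimes O_{\{s\}\times S}.
$$
There is a natural map $\iota_s:\cL_s\to O_S$, which need not be injective.

\begin{proposition}\label{cm}
We have $R\rho_*O_{\tilde I}=O_I$. The sheaf $\cI$ is flat over the first factor $\cS$, and each $\cL_s$ is a Cohen-Macaulay sheaf with support $S$. It is invertible at $s'$ if $\ell_s\cap\ell_{s'}$ contains no singular point of $X$.
\end{proposition}
\begin{proof}
Choose coordinates $t_0,t_1,y_1,y_2,y_3$ such that $\ell=\{y=0\}$ and $\ell'=\{y_i=l_i(t)\}$, with $l_i$ linear. The choices of such coordinates form a smooth cover of $\cY$. Write $F=\sum y_iF_i$, assigning each monomial to the first $y_i$ dividing it, and put $u_i(t)=F_i(t,l(t))$. By a triangular change of variables we may use the nine coefficients of the $u_i$ in place of those of the $F_i(t,0)$. So locally for the smooth topology
\begin{align*}
\cY&=\{(l,u)\in\Af^{15}:\ \textstyle\sum l_iu_i=0\},\\
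\tilde I&=\{(v,l,u)\in\PP^2\times\Af^{15}:\ v\wedge l=0,\ \textstyle\sum v_iu_i=0\},
\end{align*}
where $\Pi$ is the plane on which $y$ is proportional to $v$. Here $\tilde I$ is a vector bundle of rank $8$ over $\PP^2$, and $\rho$ is a closed immersion where $l\neq0$. Thus $I$ has codimension $5$ in $\Af^{15}$ and codimension $1$ in $\cY$.

We apply the method of Kempf and Weyman \cite[Chapter 5]{We}. The Koszul resolution of $O_{\tilde I}$ has the terms $\Lambda^n\cF$, where $\cF=\Omega(1)^{2}\oplus O(-1)^{3}$ on $\PP^2$. We have
$$
H^j(\PP^2,\Lambda^n\cF)=0\qquad\hbox{if } j\geq n>0 \hbox{ or } n-j>5.
$$
Indeed, $\cF$ is acyclic. The summands $O(-1)$, $O(-2)$, $\Omega$ and $\Omega(1)^{\otimes 2}$ of $\Lambda^2\cF$ have no $H^2$; for the last one the Euler sequence reduces this to $H^1(\Omega(2))=0$. Finally $\Lambda^6\cF=\cF^*(-5)$ has no sections and $\Lambda^7\cF=O(-5)$.

So the derived fibres of $R\rho_*O_{\tilde I}$ at the points of $\Af^{15}$ lie in degrees $-5,\dots,0$, and in degree $0$ they are spanned by $1$. Hence $R\rho_*O_{\tilde I}$ is a sheaf, generated by $1$, of projective dimension at most $5$. As $\tilde I$ is reduced it equals $O_I$, and $I$ is Cohen-Macaulay. By the depth lemma $\cI$ is a maximal Cohen-Macaulay sheaf on $\cY$. Since $\cS$ is regular and $\cY\to\cS$ is flat, $\cI$ is flat over $\cS$ with Cohen-Macaulay fibres.

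A common zero of the $l_i$ and the $u_i$ is a singular point of $X$ on $\ell\cap\ell'$. If there is none, the ideal of these forms contains all binary cubics. Then $\cY$ is smooth over $\ZZ$ by the Jacobian criterion, and $\cI$ is invertible.
\end{proof}

For smooth $X$ the scheme $I$ is the usual incidence correspondence, and $\cL_s=O(-D_s)$.

\section{The Curve of Lines Meeting a Plane}\label{curve}
Fix $X$ over $k$ and a point $s\in S$, and put $\ell=\ell_s$. Choose a general plane $\Lambda\subset\PP^4$. It misses $\ell$, and $E=\Lambda\cap X$ is a smooth cubic curve because $X$ is normal. The lines of $X$ meeting $\Lambda$ form a Cartier divisor $\Gamma\in|O_S(1)|$, a Gorenstein curve with $\omega_\Gamma=O(2)$. We shall study the pure sheaf
$$
\cM=\cL_s|_\Gamma.
$$

As $E$ contains no line, $\Gamma$ lies in the $\PP^3$-bundle $\pi:P\to E$ of pairs consisting of a point $p\in E$ and a line through $p$. Write $O(h)=U_1^*$ and $O(\xi)=(U/U_1)^*$, where $U_1\subset U$ corresponds to $p$. Then $h$ has degree $3$ on $E$ and $O(1)=O(\xi+h)$. On $\Gamma$ the bundle $O(\xi)$ is generated by the linear forms vanishing on $\Lambda$. The lines meeting $\ell$ form a subbundle $Z=E\times\ell$ of $P$.

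We need two vector bundles on $E$:
$$
W=(V/(U_1+\ell))^*\cong(\Lambda/U_1)^*,\qquad
\cV=\ker\big(dF:V/U_1\to O(2h)\big).
$$
The first consists of the linear equations of $Z$. The second defines the $\PP^2$-bundle $N\subset P$ of lines tangent to $X$, which contains $\Gamma$. Since $E$ is smooth, $dF$ is already surjective on $\Lambda/U_1$, and we get
\begin{equation}\label{Vseq}
0\to O(-h)\to\cV\to O^2\to0 .
\end{equation}
We have $\det W=O(-h)$ and $H^0(W)=0$, and $W(h)\cong W^*$ is globally generated. A quotient line bundle of $W^*$ is thus globally generated and non-trivial, so it has degree at least $2$. Hence every rank one quotient of $W$ has degree at least $-1$.

Let $\cE\subset\Sym^3U^*$ be the bundle on $P$ of cubic forms vanishing at $p$. It has a subbundle $O(3\xi)$, and $\cE/O(3\xi)$ is an extension of $O(\xi+2h)$ by $O(2\xi+h)$. The forms that also vanish at the point of $\ell$ give a subbundle
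$$
\cE'=O(\xi+2h)\oplus O(2\xi+h)\subset\cE|_Z,
$$
complementary to $O(3\xi)$. The form $F$ is a section of $\cE$ with zero scheme $\Gamma$, and on $Z$ it is a section of $\cE'$ with zero scheme $\Delta=\Gamma\cap Z$. We write $K(\cE)\simeq O_\Gamma$ and $K(\cE')$ for the Koszul complexes. The second need not be a resolution.

\begin{lemma}\label{triangle}
The sheaf $\cM$ is quasi-isomorphic to the kernel of the natural surjection $K(\cE)\to K(\cE')$.
\end{lemma}
\begin{proof}
Let $\Phi\to\cS$ be the smooth projective scheme of pairs $(\Pi,\ell')$ with $\ell,\ell'\subset\Pi$. In it, $\tilde I$ is the zero scheme of a regular section of $(\Pi/\ell)^*\otimes\Sym^2U^*$, where $U$ refers to $\ell'$. Multiplication into $\Sym^3U^*$ takes this section to $F$. By Proposition \ref{cm} the induced map of Koszul complexes, pushed to $\cS\times\Gr$, represents $O_{\cY}\to O_I$. By flatness we may restrict the resulting triangle to $\{s\}\times\Gr$, where its first term is $\cL_s$.

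Now pull back to the $\PP^3$-bundle of pointed lines over $\Lambda$. Near the supports of our complexes this bundle is a hyperplane section of $\Gr$. It meets $S$ and $\Phi_s$ properly, in $\Gamma$ and $\Lambda\times\ell$. On $\Lambda\times\ell$ the rank $3$ bundle becomes that of cubic forms vanishing at the point of $\ell$. Evaluation at $p$ maps both bundles onto $O_\Lambda(3)$ and takes $F$ to the equation of $E$. We may therefore replace $\Lambda$ by $E$, and the two bundles by the kernels $\cE$ and $\cE'$.
\end{proof}

We say that a complex is \emph{built from} certain others if it is a successive extension of them in the derived category.

\begin{lemma}\label{push}
\begin{enumerate}
\item The complex $R\pi_*\cM(\xi)$ is a vector bundle, filtered by the subbundle $W$ and the further pieces $O(-3h)$ and $\cV(-2h)$.
\item The complex $R\pi_*\cM(2\xi)$ is built from $\Sym^2W\oplus W^{2}$, $W(-2h)[1]$ and $O(-2h)$.
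\item With $\cM^\vee={\mathcal H}om(\cM,O_\Gamma)$, there is an exact sequence
$$O_\Gamma\to\cM^\vee\to O_\Delta(h-\xi)\to0.$$
\end{enumerate}
\end{lemma}
\begin{proof}
The Koszul complex $\bar K$ of $\cE/O(3\xi)$ is a subcomplex of $K(\cE)$ with quotient $\bar K(-3\xi)[1]$, and $\bar K|_Z=K(\cE')$. Also $\bar K$ is quasi-isomorphic to $[O_N(-2\xi-h)\to O_N]$. Let $I_Z$ be the ideal of $Z$. By Lemma \ref{triangle}, $\cM$ is built from $\bar K\otimes I_Z$ and $\bar K(-3\xi)[1]$, hence from
\begin{gather*}
I_Z,\quad I_Z(-\xi-2h)[1],\quad I_Z(-2\xi-h)[1],\quad I_Z(-3\xi-3h)[2],\\
O_N(-3\xi)[1],\quad O_N(-5\xi-h)[2].
\end{gather*}
For $j=2,1,0,-1,-2$ the complex $R\pi_*I_Z(j\xi)$ equals $\Sym^2W\oplus W^2$, $W$, $0$, $0$, $O[-2]$. For $j=1,2,3,4$ the complex $R\pi_*O_N(-j\xi)$ equals $0$, $0$, $O(-h)[-2]$, $\cV(-h)[-2]$, since $\det\cV=O(-h)$. This gives (1) and (2).

For (3) apply $R{\mathcal H}om_P(-,\det\cE^*[3])$ to the triangle $\cM\to O_\Gamma\to K(\cE')$. The first two terms go to $\cM^\vee$ and $O_\Gamma$. The normal bundle $W^*(\xi)$ of $Z$ has determinant $O(2\xi+h)$, and $\det\cE'\otimes\det\cE^*=O(-3\xi)$. So the third term goes to $K(\cE')(h-\xi)[-1]$. Now take cohomology in degree $0$.
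\end{proof}

We also need $\cM$ over the generic point $\eta$ of $E$. Choose a linear form $z$ vanishing on $\ell$ and not at $p$, and write $F=z^2f_1+zf_2+f_3$, with $f_i$ of degree $i$ on $P_\eta=\PP^3$. For any basis $w_1,w_2$ of $W_\eta$ we can write $f_3=w_1g_1+w_2g_2$, since $F$ vanishes on $\ell$. The choice of $z$ splits $\cE$, and Lemma \ref{triangle} gives
\begin{equation}\label{generic}
\cM_\eta=I_Z/\big(f_1I_Z+f_2I_Z+(f_3)\big),\qquad I_Z=(w_1,w_2).
\end{equation}
In particular $W_\eta$ generates $\cM(\xi)_\eta$.

\section{Stability of the Incidence Sheaves}
We keep the notation of the previous section. For a coherent sheaf $\cQ$ on $\Gamma$ let $a$ be the rank of $\pi_*\cQ$, and write
$$
d_n=\chi(\cQ(n\xi))=d_0+nb.
$$
Then $b\geq0$, and $\cQ$ has degree $3a+b$ with respect to $O(1)$. By Lemma \ref{push}, the sheaf $\cM$ has $a=6$, $d_1=-33$ and $d_2=-6$, so $b=27$ and $d_0=-60$. The additive function
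$$
e(\cQ)=3d_0+4(3a+b)=2d_1+d_2+12a
$$
therefore vanishes on $\cM$. Stability of $\cM$ means that $e$ is positive on its non-zero proper pure quotients.

We say that a coherent sheaf on $E$ has \emph{slopes $\geq\mu$} if each quotient of rank $r$ has degree at least $\mu r$. This property passes to extensions and to targets of generically surjective maps. By (\ref{Vseq}) and Lemma \ref{push}, the bundles $\Sym^n\cV^*$, $W\otimes\Sym^n\cV^*$ and $\pi_*\cM(\xi)$ have slopes $\geq0$, $\geq-3/2$ and $\geq-9$ respectively. Recall that degree equals Euler characteristic on $E$, and that $R^1\pi_*$ is right exact for sheaves on $\Gamma$.

\begin{lemma}\label{small}
If $\cQ$ is a non-zero pure one-dimensional quotient of $\cM$ with $a\leq3$, then $e(\cQ)>0$.
\end{lemma}
\begin{proof}
For $n\geq1$ the sheaf $\cQ(n\xi)$ is a quotient of a sum of copies of $\cM(\xi)$. So $R^1\pi_*\cQ(n\xi)=0$ and $d_n=\deg\pi_*\cQ(n\xi)$. Let $r_n$ be the generic rank of
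$$
W\otimes\Sym^{n-1}\cV^*\to\pi_*\cQ(n\xi).
$$
Trivialize $O(\xi)$ on the finite scheme $\Gamma_\eta$ by a linear form. The images then form an increasing chain of subspaces of $\cQ_\eta$, and if two consecutive ones agree they form a submodule. So by (\ref{generic}) the sequence $0,r_1,r_2,\dots$ increases strictly until it reaches $a$. If $r_n=a$ then $d_n\geq-3a/2$. If $W'$ is the image of $W$ in $\pi_*\cQ(\xi)$, we also have
$$
d_1\geq\deg W'-9(a-r_1).
$$
There are four cases.

If $r_1=a$, then $e=3d_1+b+12a\geq b+15a/2>0$.

If $a=2$ and $r_1=1$, then $d_1\geq-10$ and $d_2\geq-3$, so $e\geq1$.

If $a=3$ and $r_1=2$, then $d_1\geq-12$ and $d_2\geq-9/2$, so $e>0$.

Finally let $a=3$ and $r_1=1$. Choose the basis of $W_\eta$ so that $w_1$ maps to zero. By (\ref{generic}), $\cQ_\eta$ is a quotient of $O/(w_1,f_1,f_2,g_2)$. If $w_1$ and $f_1$ were independent they would define a line. The quadrics $f_2$ and $g_2$ could not both vanish on it, because $\Gamma_\eta$ is finite, and we would get $a\leq2$. So $f_1$ is proportional to $w_1$. The nowhere vanishing map $dF:O(-2h)\to(V/U_1)^*$ then lands in $W$, with quotient $O(h)$. Modulo torsion the maps above factor through $O(h)\otimes\Sym^{n-1}\cV^*$. Hence $d_1\geq3-18$ and $d_3\geq9$, and
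$$
2e=5d_1+d_3+72\geq6. \qedhere
$$
\end{proof}

For the remaining quotients we dualize. Put $e'=3d_0+2(3a+b)$.

\begin{lemma}\label{dual}
If $\cQ$ is a non-zero quotient of $\cM^\vee$ with $a\leq2$, then $e'(\cQ)>0$.
\end{lemma}
\begin{proof}
By Lemma \ref{push}(3) and additivity it suffices to treat $O_Y(h-\xi)$ for $Y\subset\Delta$, and $O_Y$ for $Y\subset\Gamma$, where $Y$ is a non-empty closed subscheme with $a\leq2$. Sheaves of finite length contribute positively, so we may assume that $Y$ is a curve without isolated or embedded points.

In the first case $Y$ is a divisor on $E\times\ell$. It is contained in a divisor of class $\xi+2h$ or $2\xi+h$, since $\Delta\neq Z$. So either $a\leq1$ and $b\leq6$, or $a\leq2$ and $b\leq3$. Adjunction gives $\chi(O_Y)=b-ab$. Hence $\chi(O_Y(h-\xi))=3a-ab$ and $e'=15a+2b-3ab>0$.

In the second case we use the rank $2$ bundle $\cT=\cV/O(-\xi)$ on $N$, of determinant $O(\xi-h)$. We have
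\begin{equation}\label{eprime}
\chi(\cT|_Y)=2d_0+b-3a,\qquad e'(O_Y)=\chi(\cT|_Y)+d_1+9a.
\end{equation}
On $N$ the sheaf $O_\Gamma$ is built from $O$, $O(-2\xi-h)[1]$, $O(-3\xi)[1]$ and $O(-5\xi-h)[2]$. This gives $R^1\pi_*O_\Gamma(\xi)=0$. After tensoring with $\cT$, the four terms have the direct images
$$
\cV,\qquad O(-2h),\qquad 0,\qquad {\mathcal E}nd_0(\cV)(-3h),
$$
all in degree $0$, where ${\mathcal E}nd_0$ denotes trace zero endomorphisms. The first three follow from the sequence defining $\cT$. The last follows from relative duality, as $\omega_{N/E}=O(h-3\xi)$ and $\pi_*\cT(\xi)={\mathcal E}nd(\cV)/O$. By (\ref{Vseq}), ${\mathcal E}nd_0(\cV)$ is filtered by line bundles of degree at least $-3$. We conclude that $R^1\pi_*$ vanishes on $O_Y(\xi)$ and $\cT|_Y$, and that $\pi_*(\cT|_Y)$ has slopes $\geq-12$.

If $a=0$ this gives $2d_0+b\geq0$, so $e'\geq b/2>0$. Let $a=1$ or $2$. Then $\cV^*\to\pi_*O_Y(\xi)$ is generically surjective, so $d_1\geq0$. A non-zero vector $v\in\cV_\eta$ gives a section of $\cT$ whose zero scheme is the reduced point $[v]$. So the image of $\cV$ in $\pi_*(\cT|_Y)$ has rank $a+1$, and by (\ref{Vseq}) it has degree at least $-3$. The cokernel has rank $a-1$. Now (\ref{eprime}) gives $e'\geq-3-12(a-1)+9a=9-3a>0$.
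\end{proof}

\begin{proposition}\label{stable}
For every $s\in S$ the sheaf $\cL_s$ is slope stable with respect to $O(1)$.
\end{proposition}
\begin{proof}
Consider an exact sequence $0\to\cK\to\cM\to\cQ\to0$ of non-zero pure one-dimensional sheaves. If $a(\cQ)\leq3$ then $e(\cQ)>0$ by Lemma \ref{small}. Otherwise $\cK^\vee$ is a quotient of $\cM^\vee$ with $a\leq2$. Since $\omega_\Gamma=O(2)$, Serre duality gives $e'(\cK^\vee)=-e(\cK)=e(\cQ)$, and this is positive by Lemma \ref{dual}. So $\cM$ is stable.

An exact sequence of pure two-dimensional sheaves on $S$ stays exact on $\Gamma$. Restriction replaces each Hilbert polynomial by its first difference, and so preserves the order of slopes. Hence $\cL_s$ is slope stable.
\end{proof}

\section{The Clemens-Griffiths Map and its Limits}
We first show how to recover the line $\ell=\ell_s$ from the sheaf $\cL_s$. Let $\ell^\perp\subset V^*$ be the space of its equations.

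\begin{lemma}\label{recover}
The space ${\rm Hom}(\cL_s,O_S)$ is spanned by $\iota_s$, and $\iota_s$ maps $H^0(\cL_s(1))$ isomorphically onto $\Lambda^2\ell^\perp\subset\Lambda^2V^*=H^0(O_S(1))$. The same holds over $k[\epsilon]$ for $s\in S(k[\epsilon])$.
\end{lemma}
\begin{proof}
In the universal family the Pl\"ucker forms in $\Lambda^2\ell^\perp$ vanish on $I$. They therefore lie in the image of $H^0(\cL_s(1))$, and in particular $\iota_s\neq0$. It remains to prove that $h^0(\cL_s(1))\leq3$ and $\dim{\rm Hom}(\cL_s,O_S)\leq1$ for $s\in S(k)$. By flatness the dimensions over $k[\epsilon]$ are then at most $6$ and $2$, which gives the last assertion too.

Lemma \ref{push}(1) gives $h^0(\cM(1))=h^0(W(h))=3$ and $H^0(\cM(\xi))=0$. For $n\leq0$ the sheaf $\cM(n)$ embeds in $\cM(\xi)$, so it has no sections either. The sequences
\begin{equation}\label{res}
0\to\cL_s(n-1)\to\cL_s(n)\to\cM(n)\to0
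\end{equation}
now show that $H^0(\cL_s)=0$ and $h^0(\cL_s(1))\leq3$.

We have $H^1(W(h))=0$, and $(\Sym^2W\oplus W^2)(2h)$ is a quotient of a sum of copies of $W(h)$. So Lemma \ref{push}(2) gives $h^1(\cM(2))\leq h^1(O_E)=1$, that is, $h^0(\cM^\vee)\leq1$. A non-zero section of the pure sheaf $\cM^\vee(-m)$ with $m>0$, multiplied by forms of degree $m$, would give two independent sections of $\cM^\vee$. Hence $H^1(\cM(n))=0$ for $n>2$. By (\ref{res}) and Serre duality, $\dim{\rm Hom}(\cL_s,O_S)=h^2(\cL_s(1))\leq1$.
\end{proof}

All the sheaves $\cL_s$ have the same Hilbert polynomial, since $\cS$ is connected. By Maruyama and Langer \cite{Ma,La}, the semistable sheaves on the fibres of $\cS\to B$ with this polynomial have a projective moduli scheme $M\to B$. The stable sheaves form an open subscheme $M^s$, over which their moduli stack is a $\GG_m$-gerbe. By Propositions \ref{cm} and \ref{stable} we have a $B$-morphism
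$$
c:\cS\to M^s,\qquad s\mapsto\cL_s .
$$
For smooth $X$ it is the Clemens-Griffiths map $s\mapsto O(D_s-D_{s_0})$, up to sign and translation.

\begin{theorem}\label{embed}
The map $c$ is a closed immersion of $\cS$ into $M$. In particular, every two-dimensional Fano scheme of a cubic threefold, in any characteristic, is embedded by $s\mapsto\cL_s$ in the moduli space of stable sheaves on it.
\end{theorem}
\begin{proof}
The map is proper. If two points of $S(k)$ or of $S(k[\epsilon])$ have the same image, their sheaves are isomorphic. By Lemma \ref{recover} the image of
$$
{\rm Hom}(\cL_s,O)\otimes H^0(\cL_s(1))\to\Lambda^2V^*
$$
is $\Lambda^2\ell_s^\perp$, and contraction with $V$ gives back $\ell_s^\perp$. So the two points coincide. A proper morphism that is injective on geometric points and on relative tangent vectors is a closed immersion.
\end{proof}

\begin{corollary}\label{limit}
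Consider a cubic threefold over a discrete valuation ring $\mathfrak o$, of equal or mixed characteristic. Suppose that the generic fibre is smooth, and that the geometric special fibre $X$ is normal and not a cone over a plane curve. Then the flat limit in $M_{\mathfrak o}$ of the Clemens-Griffiths image of the generic Fano surface is $c(S)\cong S$. In particular it is independent of the smoothing and has no embedded points.
\end{corollary}
\begin{proof}
By Proposition \ref{range} the family is given by a point of $B(\mathfrak o)$. The subscheme $c(\cS_{\mathfrak o})\subset M_{\mathfrak o}$ is closed and flat over $\mathfrak o$, so it is the schematic closure of its generic fibre.
\end{proof}

\begin{remark}
Suppose, as in \cite[Section 10]{GK}, that $\cS_{\mathfrak o}$ has a section $\sigma$ whose special line misses $\Sing\, X$. Then $\cL_\sigma$ is invertible, and $L\mapsto L^{-1}\otimes\cL_\sigma$ embeds $\Pic^0(\cS_{\mathfrak o}/\mathfrak o)$ as an open subscheme of $M^s_{\mathfrak o}$. Its closure is a projective compactification containing $c(\cS_{\mathfrak o})$, and on the generic fibre $c$ becomes $s\mapsto O(D_s-D_\sigma)$. For one node this is the moduli-theoretic form of \cite[Proposition 10.1]{GK}. Corollary \ref{limit} concerns the limit of the surface only. We do not prove that the whole special fibre of this compactification is independent of the smoothing.
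\end{remark}

\end{document}
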